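\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Deterministic preparation of large Fock and Dicke states in a doubly logarithmic number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Large Fock and Dicke states can be filtered out of coherent states by measuring a resonantly coupled qubit. The known filters need a number of rounds that is logarithmic in the excitation number, and they either succeed rarely or return a random number state. We show that the same exchange interaction, assisted by linear controls and a single-tone modulation of the qubit frequency, prepares a prescribed Fock state $|n_t\rangle$ without postselection in $O(\log\log n_t+\log\epsilon^{-1})$ rounds on average, for any infidelity $\epsilon$ down to order $n_t^{-1/5}$. A cascade of lenses first compresses the number distribution to a constant width. An adaptive generalized parity measurement and a few swaps then select the target, so that the number of measurements does not depend on $n_t$. The total interaction time approaches $2\pi\sqrt{n_t}/g$, where $g$ is the coupling strength. We prove that this time is optimal within a factor $\pi$ in the high-fidelity limit, even if postselection is allowed. In the spin-star model, the Dicke state $|M/2,0\rangle$ of $M$ spins is prepared in $O(\log\log M+\log\epsilon^{-1})$ rounds on average, with no modulation. All results are analytical and concern the decoherence-free models.
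\end{abstract}

\maketitle

\section{Introduction}

Repeated measurements on a small probe can steer a much larger quantum system into a pure state~\cite{Nakazato}. In cavity quantum electrodynamics, this mechanism collapses a coherent field onto a Fock state~\cite{Guerlin}, which can then be stabilized by feedback~\cite{Sayrin}. The collapse is particularly fast when each probe reveals one binary digit of the excitation number~\cite{Haroche}, as in iterative phase estimation~\cite{Griffiths}. Such a generalized parity measurement (GPM) has been proposed for Dicke states~\cite{WangTerhal} and has produced microwave Fock states of about $100$ photons~\cite{Deng}.

Zhang and Jing~\cite{ZJ1} constructed a GPM from the resonant Jaynes-Cummings (JC) interaction of strength $g$. One attempt at the Fock state $|n_t\rangle$ takes about $\log_2\sqrt{n_t}$ rounds and a time $2\pi\sqrt{n_t}/g$, and it succeeds with probability close to $1/\sqrt{2\pi n_t}$. Their later adaptive protocol~\cite{ZJ2} keeps every measurement record. It has the same logarithmic scaling and a reported average fidelity of about $87\%$, but the final photon number is random within about $\sqrt{n_t}$ of the initial mean. For the central Dicke state of $M$ spins, feedback removes this randomness with $O(\log M)$ complete measurements of the magnetization~\cite{Yu}, or with adaptive circuits of depth $O(\log M)$ and constant success probability~\cite{Yang}. Constant depth is possible in circuit models with individually addressed qubits and many ancillas~\cite{Joshi,Luo}, resources that a single probe does not provide.

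Coherent control offers a second route. Adding photons one at a time needs $n_t$ steps~\cite{Law,Hofheinz}. Amplitude amplification with number-selective phases needs $O(n_t^{1/4})$ steps~\cite{Jin,Santos,Roy} and can be made exact~\cite{Roy}. A nonlinear phase followed by a displacement narrows the number distribution~\cite{KY,Uria} and thus acts as a lens in Fock space~\cite{Xu}. Numerically optimized sequences of this type reach a fidelity of $73\%$ at $n_t=10^4$ with a Kerr medium~\cite{Li}, and a postselected fidelity of about $95\%$ at $n_t\approx200$ with the JC interaction~\cite{Xiong}. These studies do not bound the number of lenses needed at a fixed fidelity.

Here we combine lenses with a short GPM and prove that $O(\log\log n_t+\log\epsilon^{-1})$ rounds suffice on average to prepare a prescribed $|n_t\rangle$ with unconditional fidelity $1-\epsilon$. The interaction time is essentially that of a single attempt in Ref.~\cite{ZJ1}, and we show that no protocol can improve it by more than a constant factor. An analogous round count holds for the central Dicke state. At fixed fidelity, these counts are exponentially smaller than the logarithmic ones above. Two ingredients make this possible. The first is an error estimate that controls the tails of the number distribution through arbitrarily many lenses. The second is a modulation at the Rabi frequency, which makes the lenses faster than the GPM that follows them.

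Section~\ref{GPM} recalls the adaptive GPM and bounds its error. Section~\ref{Cascade} analyzes the lens cascade, and Sec.~\ref{Connection} relates it to free evolution and to squeezing by twisting. In Sec.~\ref{Fock} we construct the fast lens and derive the main result and the speed limit. Section~\ref{Dicke} treats the spin ensemble, and Sec.~\ref{Conclusion} concludes.

\section{Theoretical model}\label{Model}

We treat the resonator and the spin ensemble together. Each is a ladder of states $|\phi_k\rangle$ with target $|\phi_0\rangle$ and raising operator $A^\dagger|\phi_k\rangle=c_k|\phi_{k+1}\rangle$. For the resonator, $A=a$, $|\phi_k\rangle=|n_t+k\rangle$, and
\begin{equation}
c_k=\sqrt{n_t+1+k},\quad v=n_t,\quad \bar g=g.
\end{equation}
For an even number $M=2J$ of spins, $A=J_-$, $|\phi_k\rangle=|J,k\rangle$, and
\begin{equation}
c_k=\sqrt{J(J+1)-k(k+1)},\quad v=J/2,\quad \bar g=2g.
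\end{equation}
The initial state is the coherent state $|\alpha=\sqrt{n_t}\rangle$ or the spin coherent state along $+x$, and $v$ is its number variance. We let $k$ run over all integers and set $c_k=0$ when the radicand is negative. The added states are decoupled from the physical ones.

The ladder exchanges excitations with an ancillary two-level system (TLS). In the rotating frame ($\hbar=1$),
\begin{equation}\label{H}
H=\frac{\Delta(t)}{2}\sigma_z+\bar g\left(A\sigma_++A^\dagger\sigma_-\right).
\end{equation}
This is the JC model or the spin-star model, normalized as in Ref.~\cite{ZJ1}. It preserves the doublets
\begin{equation}
|k,\uparrow\rangle=|\phi_k\rangle|e\rangle,\quad
|k,\downarrow\rangle=|\phi_{k+1}\rangle|g\rangle.
\end{equation}
Let $K$ be the operator with eigenvalue $k$ on the $k$th doublet, and let $X$, $Y$, and $Z=\sigma_z$ be the Pauli operators within the doublets. Then
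\begin{equation}\label{Hk}
H=\bar g c_KX+\Delta(t)Z/2.
\end{equation}

A \emph{round} is one interval of evolution under $H$, during which $\Delta(t)$ is either zero or a single tone of fixed amplitude and frequency. It may be followed by one measurement of $\sigma_z$ and by \emph{linear controls}. These are rotations of the TLS, displacements and phase shifts of the resonator, and collective rotations of the ensemble. In particular, $e^{i\varphi K}$ is a linear control. Measurements and linear controls are taken to be instantaneous.

We write $\bar N$ for the mean number of rounds, $T$ for the largest total evolution time over all measurement records, and $F$ for the population of $|\phi_0\rangle$ averaged over all records. The symbols $C$ and $O(\cdot)$ refer to absolute constants, which may change from line to line.

\subsection{Adaptive generalized parity measurement}\label{GPM}

We use a variant of the adaptive GPM of Refs.~\cite{Haroche,ZJ2}. Suppose that the system is in $|k,\uparrow\rangle$ or $|k,\downarrow\rangle$, with the state of the TLS known. Evolution with $\Delta=0$ for a time $\tau$ conserves $k$ and flips the TLS with probability $\sin^2(\bar gc_k\tau)$.

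Fix a unit $\omega>0$ and set $y_0=0$. For $l=0,\ldots,m-1$, evolve for the time $\tau_l$ given by
\begin{equation}\label{taul}
\bar g\tau_l=\frac{\pi}{2^{l+1}\omega}+\frac{\vartheta_l}{c_0},
\end{equation}
where $\vartheta_l\in[0,\pi)$ is chosen so that $\bar gc_0\tau_l\equiv-\pi y_l/2^{l+1}$ modulo $\pi$. Then measure the TLS. Set $y_{l+1}=y_l+2^l$ if it has flipped and $y_{l+1}=y_l$ otherwise.

For any integer $q$, Eq.~(\ref{taul}) gives
\begin{equation}
\begin{aligned}
\bar gc_k\tau_l&\equiv\frac{\pi(q-y_l)}{2^{l+1}}+\zeta_l\pmod\pi,\\
|\zeta_l|&\leq\frac{\pi}{2^{l+1}}\left|\frac{c_k-c_0}{\omega}-q\right|
+\pi\left|\frac{c_k}{c_0}-1\right|.
\end{aligned}
\end{equation}
If $y_l\equiv q$ modulo $2^l$, the first term is a multiple of $\pi/2$. It is an odd multiple exactly when $y_l+2^l\equiv q$ modulo $2^{l+1}$. The next digit of $q$ is therefore misread with probability $\sin^2\zeta_l$. By the union bound, $y_m\equiv q$ modulo $2^m$ except with probability
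\begin{equation}\label{Perr}
P_{\rm err}\leq C\left[\left(\frac{c_k-c_0}{\omega}-q\right)^2
+m\left(\frac{c_k}{c_0}-1\right)^2\right].
\end{equation}
The duration of the $m$ rounds obeys
\begin{equation}\label{TGPM}
\bar gT_{\rm GPM}\leq(1-2^{-m})\frac{\pi}{\omega}+\frac{m\pi}{c_0}.
\end{equation}

For a general input state we first measure the TLS. All later Kraus operators map distinct basis states to multiples of distinct basis states. Different values of $k$ thus do not interfere, and $k$ may be treated as a classical random variable with the distribution of $K$.

A known state $|\phi_k\rangle$ is moved exactly to the target by $|k|$ \emph{swaps}~\cite{Law,Hofheinz}. To raise $k$ by one, rotate the TLS to $|e\rangle$ and evolve for $\pi/(2\bar gc_k)$. To lower it, rotate the TLS to $|g\rangle$ and evolve for $\pi/(2\bar gc_{k-1})$. Each swap counts as a round. A coherent input would need of order $\sqrt v$ swaps, so we first narrow its distribution.

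\subsection{Focusing by a cascade of lenses}\label{Cascade}

A lens is a quadratic phase in $K$ followed by the linear control $e^{i\lambda G}$, where
\begin{equation}
G=(a^\dagger-\alpha)(a-\alpha)\quad{\rm or}\quad G=J-J_x.
\end{equation}
In both cases $G$ generates rotations about the center of the initial state. We fix a constant $w_*\geq32$, assume $v>w_*^2$, and define the widths
\begin{equation}\label{widths}
w_0=\sqrt v,\quad w_{j+1}=w_j^{4/5}.
\end{equation}
Let $L$ be the first index with $w_L\leq w_*$. Then
\begin{equation}\label{L}
L\leq\log_{5/4}\log_2v,\quad w_{j+1}<w_j/2\quad(j<L).
\end{equation}
The parameters of lens $j=0,\ldots,L-1$ are
\begin{equation}\label{Blambda}
B_j=\frac{\sqrt{w_j^2-w_{j+1}^2}}{4w_j^2w_{j+1}},\quad
\lambda_j=\frac{w_{j+1}\sqrt{w_j^2-w_{j+1}^2}}{v},
\end{equation}
so that $B_j\leq w_j^{-9/5}/4$ and $\lambda_jv\leq w_j^{9/5}$.

The lens is the unitary $e^{i\lambda_jG}Q_j$. We require that $Q_j$ commute with $K$ and that, up to a $k$-independent phase of $Q_j$,
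\begin{equation}\label{Qcond}
\begin{aligned}
&\big\|(Q_j-e^{iB_jk^2})|k,s\rangle\big\|\leq C\delta_j(1+|k|/w_j)^4,\\
&\delta_j\equiv w_j^{-1}+(w_j/v)^{1/5},
\end{aligned}
\end{equation}
for all integers $k$. Here $|k,s\rangle=s_e|k,\uparrow\rangle+s_g|k,\downarrow\rangle$, where $s_e|e\rangle+s_g|g\rangle$ is the initial state of the TLS. Such operators are constructed in Secs.~\ref{Connection} and~\ref{Fast}. We now show that Eq.~(\ref{Qcond}) implies that the state $\Psi_L$ after $L$ lenses satisfies
\begin{equation}\label{focus}
\langle\Psi_L|\Lambda|\Psi_L\rangle\leq Cw_*,\quad
\Lambda\equiv\min(|K|,v^{1/5}).
\end{equation}

\emph{Gaussian reference.} For complex $z$ with ${\rm Re}\,z>0$, define
\begin{equation}
f_z(k)=\left(\frac{{\rm Re}\,z}{2\pi}\right)^{1/4}\frac{e^{-k^2/(4z)}}{\sqrt z},\quad
\Phi_z=\sum_kf_z(k)|k,s\rangle.
\end{equation}
By Stirling's formula, the initial Poisson or binomial amplitudes equal $f_v(k)[1+O((1+|k|)/v+|k|^3/v^2)]$ for $|k|\leq v^{3/5}$. Outside this range both have a weight exponentially small in $v^{1/5}$. The shift by one site in the $\downarrow$ component changes $f_v$ by $O(v^{-1/2})$ in norm. Hence the initial state obeys
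\begin{equation}\label{init}
\|\Psi_0-\Phi_v\|\leq Cv^{-1/2}.
\end{equation}

Consider one lens and write $w=w_j$ and $w'=w_{j+1}$. By Eq.~(\ref{Blambda}), $e^{iB_jk^2}f_{w^2}(k)$ equals $f_{z(0)}(k)$ up to a constant phase, where
\begin{equation}
z(\lambda)=w'^2+i(\lambda_j-\lambda)v,\quad0\leq\lambda\leq\lambda_j.
\end{equation}
Along this path $\partial_\lambda f_z=-ivf_z''$, with primes on $f$ denoting derivatives in $k$. The path ends at $f_{w'^2}$.

The function $|f_z|^2$ is a normal density of standard deviation $u=|z|/w'\in[w',w]$. Each derivative in $k$ contributes a factor of order $|k/z|+|z|^{-1/2}\leq(1+|k|/u)/w'$. For fixed $p\geq0$ and fixed derivative order $r$, it follows that
\begin{equation}\label{deriv}
\sum_k(1+|k|)^{2p}\max_{|k'-k|\leq1}|f_z^{(r)}(k')|^2\leq C\frac{w^{2p}}{w'^{2r}}.
\end{equation}

\emph{Error of one lens.} We measure errors in the norm $\|\Psi\|_w=\|(1+|K|/w)^{1/2}\Psi\|$. Equations~(\ref{Qcond}) and~(\ref{deriv}) show that $\mathcal E_j=(Q_j-e^{iB_jK^2})\Phi_{w^2}$ satisfies $\|\mathcal E_j\|_w\leq C\delta_j$.

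The matrix $G$ is tridiagonal. Write $\langle\phi_k|G|\phi_k\rangle=d_k$ and $\langle\phi_{k+1}|G|\phi_k\rangle=-h_k$. For all integers $k$, we have $d_k=2v+k$ and $h_k=\sqrt v\,c_k$ for the resonator, and $d_k=2v$ and $h_k=c_k/2$ for the ensemble. In both cases
\begin{equation}\label{hk}
\begin{aligned}
h_k-v&=O(1+|k|),\\
h_k-h_{k-1}&=O(1+k^2/v),\\
d_k-h_k-h_{k-1}&=O(1+k^2/v).
\end{aligned}
\end{equation}
For $|k|\leq v/2$ this follows from the expansion $h_k=d_k/2+O(1+k^2/v)$. For $|k|>v/2$ it holds because $d_k$ and $h_k$ are $O(|k|)$. In the $\downarrow$ component the indices of $d_k$ and $h_k$ are shifted by one, which leaves Eq.~(\ref{hk}) valid.

In either component, and with $f=f_z$, we have the identity
\begin{equation}
\begin{aligned}
(Gf)(k)={}&(d_k-h_k-h_{k-1})f(k)\\
&-(h_k-h_{k-1})[f(k)-f(k-1)]\\
&-h_k[f(k+1)-2f(k)+f(k-1)].
\end{aligned}
\end{equation}
Since $w^2\leq v$, the first two lines have norm $O(1)$ by Eqs.~(\ref{deriv}) and~(\ref{hk}). In the last line, replacing $h_k$ by $v$ costs $O(w/w'^2)=O(1)$. Replacing the second difference by $f''$ then costs $O(v/w'^4)$. The residual $\mathcal R(\lambda)=G\Phi_{z(\lambda)}+v\Phi''_{z(\lambda)}$ therefore obeys
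\begin{equation}\label{res}
\int_0^{\lambda_j}\|\mathcal R(\lambda)\|_w\,d\lambda
\leq C\left(\frac{w^{9/5}}{v}+w^{-7/5}\right)\leq C\delta_j.
\end{equation}
The last step uses $w^{9/5}/v=(w/v)^{1/5}(w^2/v)^{4/5}$. Omitting constant phases, Duhamel's formula gives
\begin{equation}\label{Duhamel}
\begin{aligned}
&e^{i\lambda_jG}Q_j\Phi_{w^2}-\Phi_{w'^2}\\
&\quad=e^{i\lambda_jG}\mathcal E_j
+i\int_0^{\lambda_j}e^{i(\lambda_j-\lambda)G}\mathcal R(\lambda)\,d\lambda.
\end{aligned}
\end{equation}

\emph{Propagation of the errors.} A small error could still be costly if it ended far from the target. However, the later lenses cannot carry it far. The operator $\Lambda$ changes by at most one between neighboring sites, and only where $h_k=O(v)$. Thus $\|[G,\Lambda]\|\leq Cv$, while $[Q_j,\Lambda]=0$. If $U$ is the evolution from any point within lens $j$ to the end of the cascade, then
\begin{equation}
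\|U^\dagger\Lambda U-\Lambda\|\leq Cv\sum_{j'\geq j}\lambda_{j'}\leq Cw_j^{9/5}.
\end{equation}
Combining this with $\Lambda\leq|K|$ and $\Lambda\leq v^{1/5}$, we obtain for any vector $\mathcal E$
\begin{equation}\label{prop}
\|\Lambda^{1/2}U\mathcal E\|\leq C\min\big(w_j^{9/10},v^{1/10}\big)\|\mathcal E\|_{w_j}.
\end{equation}

We now telescope Eq.~(\ref{Duhamel}) over the lenses and apply Eq.~(\ref{prop}) to every error term. The first entry of the minimum is used for the part $w_j^{-1}$ of $\delta_j$, and the second for the part $(w_j/v)^{1/5}$. Together with Eq.~(\ref{init}), this yields
\begin{equation}
\begin{aligned}
\|\Lambda^{1/2}\Psi_L\|\leq{}&\|\Lambda^{1/2}\Phi_{w_L^2}\|+Cv^{-2/5}\\
&+C\sum_{j<L}\left[w_j^{-1/10}+(w_j/w_0)^{1/5}\right].
\end{aligned}
\end{equation}
The first term is $O(\sqrt{w_*})$. By Eq.~(\ref{L}), both parts of the sum are bounded by geometric series that do not depend on $L$. This proves Eq.~(\ref{focus}).

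\subsection{Connection with free evolution and twisting}\label{Connection}

Free evolution already provides a lens. For all integers $k$,
\begin{equation}\label{expand}
c_k=c_0+\mu k-\nu k^2+O(\nu|k|^3/v).
\end{equation}
For the resonator, $\mu=1/(2c_0)$ and $\nu=1/(8c_0^3)$. Indeed, $\sqrt{\max(1+y,0)}$ differs from $1+y/2-y^2/8$ by $O(|y|^3)$ for all real $y$, and here $y=k/c_0^2$. For the ensemble, $\nu=-\mu=1/(2c_0)$. In this case $\sqrt{\max(1-y,0)}$ differs from $1-y/2$ by at most $y^{3/2}$, with $y=k(k+1)/c_0^2\geq0$.

Prepare the TLS in $(|e\rangle+|g\rangle)/\sqrt2$, so that $X|k,s\rangle=|k,s\rangle$. A single round with $\Delta=0$ then implements
\begin{equation}\label{static}
Q_j=e^{i\bar g\tau\mu K}e^{-i\bar g\tau c_KX},\quad \tau=\frac{B_j}{\bar g\nu}.
\end{equation}
Its phase error is $O(B_j|k|^3/v)$. Since $B_jw_j^3/v\leq w_j^{6/5}/v\leq\delta_j$, Eq.~(\ref{Qcond}) holds. The whole cascade lasts
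\begin{equation}\label{Tstatic}
\sum_{j<L}\frac{B_j}{\bar g\nu}\leq\frac{32^{-9/5}}{4(1-2^{-9/5})\bar g\nu}<\frac{10^{-3}}{\bar g\nu}.
\end{equation}

Equation~(\ref{static}) imitates a Kerr medium~\cite{KY} or one-axis twisting~\cite{KU}. The idea of repeating such steps is known, both for Fock-space lenses~\cite{Li,Xiong} and for spin squeezing, where additional twists improve the squeezing exponent~\cite{Carrasco,Thurtell}. What we add is Eq.~(\ref{focus}), which holds down to a width independent of the system size and bounds the tails well enough to make the remaining steps cheap.

\section{Large Fock state generation}\label{Fock}

\subsection{Fast lens by modulation at the Rabi frequency}\label{Fast}

For the resonator, Eq.~(\ref{Tstatic}) is of order $n_t^{3/2}/g$, because the JC spectrum is almost linear near $n_t$. A much larger curvature appears if the doublets are dressed a second time. The mechanism is related to concatenated continuous driving~\cite{Cai} and to drive-induced cavity nonlinearities~\cite{WangPND}.

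Define $\xi_k=g(c_k-c_0)$ and $\chi=g/(2c_0)$. For all integers $k$,
\begin{equation}\label{xi}
|\xi_k|\leq2\chi|k|,\quad|\xi_k-\chi k|\leq C\chi k^2/v.
\end{equation}
This follows from $c_k-c_0=k/(c_k+c_0)$ for $k\geq-c_0^2$ and from $c_k=0$ otherwise. We drop the index $j$ and choose
\begin{equation}\label{mod}
\begin{aligned}
&\Delta(t)=4\Omega\cos(2gc_0t),\quad\Omega=\chi D,\\
&D=\min\big(w^{8/5},\,wv^{1/10}\big)\geq w.
\end{aligned}
\end{equation}
Time is counted from the start of the round. All durations in this subsection are rounded down to multiples of $t_0=\pi/(gc_0)$. At these times, the interaction picture with respect to $gc_0X$ agrees with the original picture up to an overall sign.

In this interaction picture, Eq.~(\ref{Hk}) on the $k$th doublet is exactly $H_0+H_1(t)$, where
\begin{equation}
\begin{aligned}
H_0&=\xi_kX+\Omega Z,\\
H_1(t)&=\Omega\left[Z\cos(4gc_0t)+Y\sin(4gc_0t)\right].
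\end{aligned}
\end{equation}
Let $U_{\rm mod}$ be the propagator for the duration $\tau=2BD/\chi$. The effect of $H_1$ is bounded by integration by parts, as in Ref.~\cite{Burgarth}. The integral $S(t)=\int_0^tH_1(t')dt'$ vanishes at both ends of the round, and $\|S(t)\|\leq\Omega/(2gc_0)$. Integrating Duhamel's formula by parts therefore gives
\begin{equation}\label{RWA}
\begin{aligned}
\|U_{\rm mod}-e^{-iH_0\tau}\|
&\leq\frac{\Omega\tau}{2gc_0}(2|\xi_k|+3\Omega)\\
&\leq C\frac{BD^3}{v}\left(1+\frac{|k|}{w}\right).
\end{aligned}
\end{equation}

With $E_k=\sqrt{\Omega^2+\xi_k^2}$ and $\theta_k=\arctan(\xi_k/\Omega)$, the static part is diagonalized as
\begin{equation}\label{diag}
e^{i\theta_kY/2}e^{-iH_0\tau}e^{-i\theta_kY/2}=e^{-iE_k\tau Z}.
\end{equation}
The two outer factors can be approximated by unmodulated rounds of duration $\tau'=1/(2\Omega)$. Such a round gives $e^{-i\xi_k\tau'X}$, and rotations of the TLS about $z$ by $\pm\pi/2$ turn $X$ into $\pm Y$. We thus define the three-round operation
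\begin{equation}\label{Qfast}
Q=e^{i\xi_K\tau'Y}U_{\rm mod}\,e^{-i\xi_K\tau'Y},
\end{equation}
which commutes with $K$. The error in the outer angles is
\begin{equation}\label{tilt}
\left|\frac{\theta_k}{2}-\xi_k\tau'\right|
\leq\frac{|\xi_k|^3}{6\Omega^3}+|\xi_k|t_0
\leq C\left(\frac{|k|^3}{D^3}+\frac{|k|}{v}\right).
\end{equation}

We prepare the TLS in $|g\rangle$, so that $Z|k,s\rangle=-|k,s\rangle$ and Eq.~(\ref{diag}) produces the phase $e^{iE_k\tau}$. For all $\xi_k$, one has $|E_k-\Omega-\xi_k^2/(2\Omega)|\leq\xi_k^4/(8\Omega^3)$. The rounding of $\tau$ changes $(E_k-\Omega)\tau$ by at most $|\xi_k|t_0$. Using Eq.~(\ref{xi}), we find
\begin{equation}\label{phase}
(E_k-\Omega)\tau=Bk^2+O\left(\frac{Bk^4}{D^2}+\frac{B|k|^3}{v}+\frac{|k|}{v}\right).
\end{equation}

The sum of the errors in Eqs.~(\ref{RWA}), (\ref{tilt}), and~(\ref{phase}) is at most $C(1+|k|/w)^4$ times
\begin{equation}
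\frac{BD^3}{v}+\frac{Bw^4}{D^2}+\frac{w^3}{D^3}+\frac{Bw^3+w}{v}.
\end{equation}
The first term is at most $w^{6/5}v^{-7/10}\leq(w/v)^{1/5}$, since $w\leq\sqrt v$. The second and third are each at most $w^{11/5}/D^2\leq w^{-1}+(w/v)^{1/5}$. The last is at most $2w^{6/5}/v\leq2(w/v)^{1/5}$. Hence Eq.~(\ref{Qfast}) satisfies Eq.~(\ref{Qcond}).

One lens lasts at most $(2BD+1/D)/\chi\leq Cw^{-1/5}/\chi$. Summation over the cascade gives
\begin{equation}\label{Tfast}
T_{\rm lens}\leq Cw_*^{-1/5}\sqrt{n_t}/g.
\end{equation}
The modulation is weak throughout, since $\Omega\leq gn_t^{1/10}/2\ll gc_0$.

\subsection{Fidelity, number of rounds, and running time}\label{Main}

The full protocol has three stages. (i) Apply the $L$ fast lenses to $|\alpha\rangle|g\rangle$ and measure the TLS. (ii) Run $m$ rounds of the GPM with $\omega=1/(2c_0)$. With $W=2^{m-1}$, let $\hat k$ be the integer in $[-W,W)$ congruent to $y_m$ modulo $2^m$. (iii) Assume that the doublet index is $\hat k$ and move to the target with at most $|\hat k|+1$ swaps.

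Let $W\leq v^{1/5}$. By Eq.~(\ref{focus}) and Markov's inequality, $|k|\geq W$ has probability at most $Cw_*/W$. For $|k|<W$, Eq.~(\ref{Perr}) with $q=k$ and Eq.~(\ref{xi}) give
\begin{equation}
P_{\rm err}\leq C(W^4+mW^2)/v^2\leq C/W.
\end{equation}
The swaps are exact whenever $\hat k=k$, and $|\hat k|\leq W$ in every case. Therefore
\begin{equation}\label{Fbound}
\begin{aligned}
1-F&\leq Cw_*/W,\\
\langle|\hat k|\rangle&\leq\langle\min(|K|,W)\rangle+C\leq Cw_*.
\end{aligned}
\end{equation}
The mean number of swaps is thus bounded independently of both $n_t$ and $W$.

Each swap lasts $O(1/(g\sqrt{n_t}))$. Equations~(\ref{TGPM}) and~(\ref{Tfast}) then give
\begin{equation}
gT\leq Cw_*^{-1/5}\sqrt{n_t}+2\pi c_0+C(m+W)/\sqrt{n_t}.
\end{equation}
Given $\eta>0$, we choose $w_*$ so that the first term is at most $\eta\sqrt{n_t}/2$. We then take for $W$ the smallest power of two for which Eq.~(\ref{Fbound}) gives $1-F\leq\epsilon$. This establishes the main result.

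\medskip\noindent\textbf{Result 1.} \emph{For every $\eta>0$ there is a constant $C_\eta$ with the following property. If $n_t\geq C_\eta$ and $C_\eta n_t^{-1/5}\leq\epsilon\leq1/2$, the protocol prepares $|n_t\rangle$ with unconditional fidelity $F\geq1-\epsilon$, and}
\begin{align}
\bar N&\leq3\log_{5/4}\log_2n_t+\log_2(1/\epsilon)+C_\eta,\label{NFock}\\
T&\leq(2\pi+\eta)\sqrt{n_t}/g.\label{TFock}
\end{align}
\emph{Every record contains at most $\log_2(1/\epsilon)+C_\eta$ measurements and at most $3\log_{5/4}\log_2n_t+C_\eta/\epsilon$ rounds.}
\medskip

If no modulation is available, the lenses of Eq.~(\ref{static}) can be used with $\Delta=0$ throughout. The same argument then gives Eq.~(\ref{NFock}) without the factor $3$, but with $T=O(n_t^{3/2}/g)$.

Result 1 improves on the resonant GPM protocols in three respects. (1) At fixed fidelity, the number of rounds falls from order $\log n_t$~\cite{ZJ1,ZJ2} to order $\log\log n_t$, and the number of measurements becomes constant. (2) No record is discarded. Repeating the protocol of Ref.~\cite{ZJ1} until it succeeds takes a mean time of order $n_t/g$, which exceeds Eq.~(\ref{TFock}) by a factor of order $\sqrt{n_t}$. (3) In contrast to Ref.~\cite{ZJ2}, the photon number is chosen in advance and the fidelity provably approaches one. The reason for the latter is that the GPM acts only on $|k|\ll\sqrt{n_t}$, where the nonlinearity in Eq.~(\ref{Perr}) is negligible.

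These gains require displacements, TLS rotations, and a modulation tone, none of which Refs.~\cite{ZJ1,ZJ2} use for Fock states after initialization. The result is also asymptotic. We have not optimized the exponents or evaluated $C_\eta$, and so we do not claim an advantage at any particular $n_t$.

\subsection{Lower bound on the running time}\label{Limit}

Consider any protocol that starts from a coherent state and evolves under Eq.~(\ref{H}), with arbitrary $\Delta(t)$, for a total time at most $T$. It may use any number of adaptively chosen linear controls and measurements of the TLS. It may also postselect, accepting with probability $P$. In this subsection, $F$ is the fidelity conditioned on acceptance.

Phase shifts of the resonator can be ignored. Up to a TLS rotation they have the form $e^{i\varphi K}$, which commutes with $H$ and conjugates the other operations into operations of the same type. They can thus be moved to the end of each record, where they do not affect $F$.

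In the representation of the quadrature $x=(a+a^\dagger)/2$, the JC Hamiltonian is a Dirac operator (cf.\ Ref.~\cite{Bermudez}),
\begin{equation}
H=\frac{ig}{2}\sigma_y\partial_x+gx\sigma_x+\frac{\Delta(t)}{2}\sigma_z.
\end{equation}
The spinor wave function obeys $\partial_t(\psi^\dagger\psi)=(g/2)\partial_x(\psi^\dagger\sigma_y\psi)$. Since $|\psi^\dagger\sigma_y\psi|\leq\psi^\dagger\psi$, probability moves along $x$ at a speed of at most $g/2$.

We attach an interval to each record. Initially it has half-width $b$ and is centered on the coherent state. It is translated by every displacement, and its ends move outward at speed $g/2$ during the evolution. The weight outside these intervals, summed over records, cannot grow during the evolution and is unchanged by operations on the TLS. It therefore never exceeds the initial Gaussian tail bound $2e^{-2b^2}$. The final intervals have length at most $\ell=gT+2b$.

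Let $p_\ell$ be the largest weight of $|n_t\rangle$ in an interval of length $\ell$. We split each accepted branch into its parts inside and outside the interval. The Cauchy-Schwarz and triangle inequalities then give
\begin{equation}
\sqrt F\leq\sqrt{p_\ell}+\sqrt{2/P}\,e^{-b^2}.
\end{equation}
Choose $b^2=\ln(n_t/\sqrt P)$, so that the last term equals $\sqrt2/n_t$. If $\ln(1/P)=o(n_t)$, then $b=o(\sqrt{n_t})$.

In the state $|n_t\rangle$, the odd moments of $x/\sqrt{n_t}$ vanish and the moment of order $2r$ tends to $4^{-r}\binom{2r}{r}$. Its distribution therefore converges to the arcsine law on $[-1,1]$. The convergence is uniform over intervals, because the limiting distribution function is continuous. The arcsine density is convex, so an interval has the largest weight when it touches an end point. Thus
\begin{equation}
p_\ell=\frac2\pi\arcsin\sqrt{\min\left(1,\frac{\ell}{2\sqrt{n_t}}\right)}+o(1),
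\end{equation}
and we arrive at the following bound.

\medskip\noindent\textbf{Result 2.} \emph{If such protocols prepare $|n_t\rangle$ with fidelity at least $F$ and with $\ln(1/P)=o(n_t)$, then, as $n_t\to\infty$,}
\begin{equation}
T\geq\left[2\sin^2(\pi F/2)-o(1)\right]\sqrt{n_t}/g.
\end{equation}

The scaling of Eq.~(\ref{TFock}) is therefore optimal. For $F\to1$ and $\eta\to0$, its prefactor is within a factor $\pi$ of the limit. Climbing from the vacuum by swaps~\cite{Hofheinz} takes about $\pi\sqrt{n_t}/g$, but it needs $n_t$ rounds.

\section{Preparing the Dicke state}\label{Dicke}

In the spin-star model the coupling $c_k$ is largest at the target. The spectrum is then quadratic to leading order, and no modulation is needed. We use the lenses of Eq.~(\ref{static}) with $w_*=32$. By Eq.~(\ref{Tstatic}), they last less than $10^{-3}c_0/g$ in total.

\subsection{Adaptive GPM in the spin-star model}

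The new feature is the degeneracy $c_k=c_{-1-k}$. As in Ref.~\cite{ZJ1}, one flip of the central spin removes it. Define the integers $q_k=-k(k+1)/2$, for which
\begin{equation}\label{qk}
c_0(c_k-c_0)=q_k+O(k^4/J^2).
\end{equation}
Let $W\leq v^{1/5}$ be a power of two. After the lenses, we measure the central spin and run the GPM with $\omega=1/c_0$ and $m=2\log_2W$. For $|k|<W$ we have $0\leq-q_k<2^m$. A correct reading therefore determines $q_k$, and hence the pair $\{k,-1-k\}$. If the reading matches no $|k|<W$, we stop and keep the state as it is.

Next we flip the central spin. This changes the doublet index to $k+1$ if the spin was in $|g\rangle$, and to $k-1$ if it was in $|e\rangle$. The corresponding changes of $q$ are
\begin{equation}
q_{k+1}-q_k=-(k+1),\quad q_{k-1}-q_k=k.
\end{equation}
The candidates $k$ and $-1-k$ have opposite parity, so their new values of $q$ also have opposite parity. One further GPM with $m=1$ distinguishes them and yields an estimate $\hat k$ with $|\hat k|\leq W$. By Eqs.~(\ref{Perr}) and~(\ref{qk}), the two readings fail for $|k|<W$ with probability at most $C(W^8+mW^4)/J^4\leq C/W$.

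\subsection{Dicke state generation}

At most $|\hat k|+2$ swaps complete the protocol, and Eq.~(\ref{Fbound}) holds as before. By Eq.~(\ref{TGPM}) with $\bar g=2g$, the two readings last at most $3\pi c_0/(4g)+O(m/(gJ))$. The swaps add $O(W/(gJ))$. Choosing $W$ of order $1/\epsilon$ and using $3\pi/4+10^{-3}<2.36$, we obtain the following result.

\medskip\noindent\textbf{Result 3.} \emph{There is a constant $C$ such that, for even $M\geq C$ and $CM^{-1/5}\leq\epsilon\leq1/2$, the resonant spin-star protocol prepares $|M/2,0\rangle$ with unconditional fidelity $F\geq1-\epsilon$, and}
\begin{align}
\bar N&\leq\log_{5/4}\log_2M+2\log_2(1/\epsilon)+C,\\
T&\leq2.36\,J/g.
\end{align}

The intervals used in Ref.~\cite{ZJ1} add up to about $3\pi J/(4g)$ per attempt, and an attempt succeeds with probability close to $\sqrt{2/(\pi M)}$. Result 3 thus removes the postselection and reduces the number of rounds exponentially, while the time exceeds that of one attempt by less than $1\%$. It does not conflict with the $\Omega(\log M)$ depth bound for one-dimensional adaptive circuits~\cite{Yang}, because a round of spin-star evolution is not a constant-depth local circuit.

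The output $\rho$, averaged over records, also retains Heisenberg scaling for rotations about the $x$ axis. For any observable $\mathcal O$, the quantum Fisher information satisfies $F_Q\geq|\langle[J_x,\mathcal O]\rangle|^2/{\rm Var}(\mathcal O)$~\cite{Braunstein}. Take $\mathcal O=i|\beta\rangle\langle J,0|+{\rm H.c.}$ with $|\beta\rangle=(|J,1\rangle+|J,-1\rangle)/\sqrt2$, so that $\|\mathcal O\|=1$. In the ideal state $|\langle[J_x,\mathcal O]\rangle|=\sqrt2c_0$. The state $\rho$ is within $2\sqrt\epsilon$ of it in trace norm, and $\|[J_x,\mathcal O]\|\leq2J$. For $\epsilon\leq1/8$ this gives
\begin{equation}
F_Q\geq\big(1-\sqrt{8\epsilon}\big)^2\left(M^2/2+M\right).
\end{equation}

\section{Conclusion}\label{Conclusion}

We have shown that one resonantly coupled qubit can prepare a prescribed large Fock state, or the central Dicke state, in a doubly logarithmic number of rounds and without postselection. A cascade of lenses with explicit parameters removes almost all of the number uncertainty, so the GPM has to read only a few digits. For the resonator, a modulation at the Rabi frequency brings the total time within a constant factor of a lower bound that also covers postselected protocols. Our analysis assumes the ideal Hamiltonian~(\ref{H}) and instantaneous measurements and linear controls. The performance under decoherence at moderate excitation numbers remains to be studied. It is also open whether fewer than order $\log\log n_t$ rounds can suffice within the optimal time scaling.

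\end{document}
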